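# A short proof of the stability of the Euler characteristic transform, with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marsh and Beers proved that the Euler characteristic transform of an embedded graph of bounded curvature is stable under perturbations that change positions and edge lengths by at most $\varepsilon$. Their bound has order $\varepsilon^{1/3}$. We give a short, self-contained proof that uses only the handshake lemma and one-variable calculus. It implies their inequality with its stated constants, and it improves the order to $\varepsilon^{1/2}$, which is optimal.

## 1. Introduction

### Setting

Let $Z$ be a finite one-dimensional CW complex, that is, a finite graph with loops and multiple edges allowed. Let $Z_0$ be its vertex set and $\Phi_\lambda:[0,1]\to Z$, $\lambda\in\Lambda$, its edges. A map $f$ on $Z$ is $C^r$ if every $f_\lambda=f\circ\Phi_\lambda$ is $C^r$ on $[0,1]$.

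The *Euler characteristic transform* of $f:Z\to\mathbb R^d$ is
$$\mathrm{ECT}_f(v,t)=\chi\{z\in Z:\langle f(z),v\rangle\le t\},\qquad v\in S^{d-1},\ t\in\mathbb R .$$
If $f$ is an embedding, this depends only on the image $X$ and is written $\mathrm{ECT}_X$. Transforms are compared in the norm
$$\|\mathrm{ECT}_f-\mathrm{ECT}_g\|=\sup_{v\in S^{d-1}}\int_{\mathbb R}|\mathrm{ECT}_f(v,t)-\mathrm{ECT}_g(v,t)|\,dt .$$
If $|f|,|g|\le a$, the integrand vanishes outside $[-a,a]$, so this is the norm used in [1].

Call $f,g:Z\to\mathbb R^d$ **$\varepsilon$-close** if $\|f-g\|_\infty\le\varepsilon$ and, for each $\lambda$, the curves $f_\lambda$ and $g_\lambda$ have constant speed and their lengths differ by at most $\varepsilon$. We write $L_\lambda$ for the length of $f_\lambda$. Thus $|f_\lambda'|=L_\lambda$, and $f$ has curvature at most $M$ when $|f_\lambda''|\le ML_\lambda^2$ for all $\lambda$.

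Let $\mathcal G^r$ be the set of images of $C^r$ embeddings of $Z$ in $\mathbb R^d$. The distance $d_{Z^*}(X,Y)$ of [1] is the infimum of those $\varepsilon$ for which $X$ and $Y$ are the images of $\varepsilon$-close $C^r$ embeddings.

### The known result

**Theorem A** (Marsh and Beers [1, Theorem 4]). *For $r\ge2$, the map $X\mapsto \mathrm{ECT}_X$ is continuous on $(\mathcal G^r,d_{Z^*})$. If $X$ has curvature at most $M$ and edge lengths $L_\lambda$, and $d_{Z^*}(X,Y)<\varepsilon$, then*
$$\|\mathrm{ECT}_X-\mathrm{ECT}_Y\|\le |Z_0|\varepsilon+\sum_{\lambda}G_\lambda(\varepsilon),$$
*where*
$$G_\lambda(\varepsilon)=\begin{cases}8\sqrt{L_\lambda n_\lambda\varepsilon}+n_\lambda\varepsilon,&L_\lambda/n_\lambda>2\varepsilon,\\ 11n_\lambda\varepsilon,&L_\lambda/n_\lambda\le2\varepsilon,\end{cases}
\qquad
n_\lambda=\max\left(\left\lceil\Big(\frac{M^2L_\lambda^3}{24\varepsilon}\Big)^{1/3}\right\rceil,\left\lceil\frac{L_\lambda M}{\pi}\right\rceil\right).$$

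As in the proof in [1], the $L_\lambda$ are measured in a parametrisation of $X$ witnessing $d_{Z^*}(X,Y)<\varepsilon$. The formula presupposes $n_\lambda\ge1$, that is, $M>0$. Theorem numbers and descriptions of [1] refer to its arXiv version of March 2023.

The proof in [1] cuts each edge into $n_\lambda$ nearly straight arcs and controls their chords by a comparison theorem of Schwarz. It compares nearly straight arcs through a case analysis and a long trigonometric maximisation. It then reassembles the arcs by Mayer–Vietoris and induction. I know of no other proof, and the recent paper [2] uses this same bound as its input.

Other stability results do not give Theorem A. Those based on Wasserstein stability for simplicial complexes [3, 4, 5] depend on the size of a triangulation. Perez [6] proves Hölder estimates for Euler curves on manifolds, but they involve higher Sobolev norms of *both* functions. In Theorem A nothing controls the curvature of $Y$.

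### What is new

**Theorem 1.** *Let $f,g:Z\to\mathbb R^d$ be $\varepsilon$-close, where $g$ is $C^1$ and $f$ is $C^2$ with curvature at most $M\geq 0$. Then*
$$\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\le|Z_0|\varepsilon+\sum_\lambda\Big(4\varepsilon+\sqrt{3L_\lambda(1+ML_\lambda)\,\varepsilon}\Big).\tag{1}$$

The main contribution is the proof, in Section 2. It writes the Euler characteristic as a count of level crossings, compares the counts by the intermediate value theorem, and integrates by parts once. It needs no approximation by straight segments, no comparison geometry and no gluing argument.

Section 3 checks that each summand in (1) is at most $G_\lambda(\varepsilon)$ for every $\varepsilon>0$, and deduces Theorem A in full. Section 4 is not needed for Theorem A. It shows that the exponent $1/2$ is optimal, and that the interpolation and consistency theorems of [1] also follow quickly.

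The ingredients are classical. Formula (2) below is the $C^1$ case of Banach's indicatrix theorem [7], which is also used in [1]. Cohen-Steiner and Edelsbrunner [8] used level sets of height functions to compare the lengths of nearby curves. Bounding each oscillation both by its size and by the size of the perturbation is familiar from persistence [9] and truncated variation [10]. The passage from a one-sided to a two-sided $L^1$ bound is Scheffé's trick [11]. The integration by parts is in the spirit of Chakerian's proof of Fáry's inequality [12]. None of these works is needed as an input.

## 2. Proof of Theorem 1

For $u\in C^1[0,1]$, let $N_u(t)$ be the number of solutions of $u(s)=t$. Call the connected components of $\{s\in[0,1]:u'(s)\ne0\}$ the *laps* of $u$. They are countably many disjoint intervals, and $u$ is strictly monotone on each. For a subset of $\mathbb R$, $|\cdot|$ denotes Lebesgue measure.

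The critical values of $u$ form a null set. Indeed, for every $\delta>0$ the set $\{|u'|<\delta\}$ is a countable disjoint union of intervals whose images have total length at most $\delta$. Summing over the laps $J$, we therefore have
$$N_u=\sum_J\mathbf 1_{u(J)}\ \text{ a.e.},\qquad \int_{\mathbb R}N_u=\sum_J|u(J)|=\int_0^1|u'|.\tag{2}$$

### Step 1. The Euler characteristic counts crossings

**Lemma 2.** *If $u:Z\to\mathbb R$ is $C^1$, then for almost every $t$,*
$$\chi\{u\le t\}=\frac12\sum_\lambda N_{u_\lambda}(t)+\sum_{z\in Z_0}\Big(1-\frac{\deg z}2\Big)\mathbf 1_{[u(z),\infty)}(t).\tag{3}$$
*Here a loop contributes $2$ to the degree of its vertex.*

*Proof.* Let $t$ be neither a critical value of any $u_\lambda$ nor the value of $u$ at a vertex. Then $u^{-1}(t)$ is compact and discrete, hence finite, and $u-t$ changes sign at each of its points. So $\{u\le t\}$ is a finite graph. Its vertices are the points of $u^{-1}(t)$, each of degree $1$, and the $z\in Z_0$ with $u(z)\le t$, each of the same degree as in $Z$. By the handshake lemma, the Euler characteristic of a finite graph is the sum of $1-\frac12\deg$ over its vertices. ∎

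### Step 2. Few crossings can be destroyed

**Lemma 3.** *Let $u\in C^2[0,1]$ and $w\in C^1[0,1]$ satisfy $|u''|\le K$ and $|u-w|\le\varepsilon$. Then*
$$\|N_u-N_w\|_1\le4\varepsilon+2\sqrt{K\varepsilon}+\|u'-w'\|_1 .$$

*Proof.* The laps $J$ of $u$ are disjoint, so $N_w\ge\sum_J\mathbf 1_{w(J)}$. Together with (2), this gives
$$\int(N_u-N_w)^+\le D:=\sum_J|u(J)\setminus w(J)|.$$
The set $w(J)$ is an interval whose endpoints are within $\varepsilon$ of those of $u(J)$. Hence each term of $D$ is at most $2\varepsilon$.

If $u'$ has no zero, there is a single lap and $D\le2\varepsilon$. Otherwise $u'$ vanishes at an endpoint of every lap, so $|u(J)|\le K|J|^2/2$. The minimum of two nonnegative numbers is at most their geometric mean, so
$$D\le\sum_J\min\big(2\varepsilon,\tfrac12K|J|^2\big)\le\sqrt{K\varepsilon}\,\sum_J|J|\le\sqrt{K\varepsilon}.$$
In both cases $D\le2\varepsilon+\sqrt{K\varepsilon}$.

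Now integrate the identity $|N_u-N_w|=2(N_u-N_w)^++N_w-N_u$ and use (2):
$$\|N_u-N_w\|_1\le2D+\|w'\|_1-\|u'\|_1\le 2D+\|u'-w'\|_1.\qquad∎$$

**Proposition 4.** *If $f:Z\to\mathbb R^d$ is $C^2$, $g:Z\to\mathbb R^d$ is $C^1$, and $\|f-g\|_\infty\le\varepsilon$, then*
$$\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\le|Z_0|\varepsilon+\sum_\lambda\Big(3\varepsilon+\sqrt{\|f_\lambda''\|_\infty\,\varepsilon}+\tfrac12\|f_\lambda'-g_\lambda'\|_1\Big).\tag{4}$$

*Proof.* Fix a unit vector $v$, and subtract the formulas (3) for $\langle f,v\rangle$ and $\langle g,v\rangle$. In $L^1(\mathbb R)$, the vertex sums differ by at most
$$\varepsilon\sum_{z\in Z_0}\big|1-\tfrac12\deg z\big|\le(|Z_0|+|\Lambda|)\,\varepsilon .$$
By Lemma 3, edge $\lambda$ contributes at most $2\varepsilon+\sqrt{\|f''_\lambda\|_\infty\varepsilon}+\frac12\|f'_\lambda-g'_\lambda\|_1$. Neither bound depends on $v$. ∎

### Step 3. Length controls the derivative

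Now let $f,g$ be as in Theorem 1. Fix an edge and put
$$\alpha=f_\lambda,\qquad h=g_\lambda-f_\lambda,\qquad L=L_\lambda,\qquad K=ML^2 .$$
The hypotheses give $|\alpha'|=L$, $|\alpha''|\le K$, $|h|\le\varepsilon$ and $|\alpha'+h'|\le L+\varepsilon$. Expanding the square and integrating by parts,
$$\begin{aligned}
\int_0^1|h'|^2&=\int_0^1\big(|\alpha'+h'|^2-|\alpha'|^2\big)-2\big[\langle\alpha',h\rangle\big]_0^1+2\int_0^1\langle\alpha'',h\rangle\\
&\le(2L\varepsilon+\varepsilon^2)+4L\varepsilon+2K\varepsilon .
\end{aligned}$$
Hence $\|h'\|_1\le\|h'\|_2\le\varepsilon+\sqrt{(6L+2K)\varepsilon}$. Using $\sqrt a+\sqrt b\le\sqrt{2(a+b)}$, the summand for this edge in (4) is at most
$$\tfrac72\varepsilon+\sqrt{K\varepsilon}+\sqrt{\tfrac12(3L+K)\varepsilon}\ \le\ 4\varepsilon+\sqrt{3(L+K)\varepsilon}.$$
This is the summand in (1), and Theorem 1 is proved. ∎

## 3. Deduction of Theorem A

Suppose $d_{Z^*}(X,Y)<\varepsilon$. Then $X$ and $Y$ are the images of $\varepsilon$-close $C^r$ embeddings $f$ and $g$, and (1) applies.

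**The explicit bound.** Fix an edge and write $L=L_\lambda$, $n=n_\lambda$. Since $n\ge1$ and $ML\le\pi n$, we have $3(1+ML)\le16n$. So the summand in (1) is at most $4\varepsilon+4\sqrt{Ln\varepsilon}$.

- If $L/n>2\varepsilon$, then $\varepsilon\le\sqrt{Ln\varepsilon}$, and the summand is at most $8\sqrt{Ln\varepsilon}\le G_\lambda(\varepsilon)$.
- If $L/n\le2\varepsilon$, the summand is at most $(4+4\sqrt2)\,n\varepsilon\le11n\varepsilon=G_\lambda(\varepsilon)$.

This comparison does not use injectivity, so it also gives the version for maps, [1, Proposition 5].

**Continuity.** Put $\ell=\sum_\lambda L_\lambda$, and let $M$ be the maximal curvature of $f$, which is finite by compactness. By (1) and Cauchy–Schwarz,
$$\|\mathrm{ECT}_X-\mathrm{ECT}_Y\|\le(|Z_0|+4|\Lambda|)\,\varepsilon+\sqrt{3\ell\,(|\Lambda|+M\ell)\,\varepsilon}.\tag{5}$$
The parametrisation $f$ may depend on $Y$, but $\ell$ and $M$ depend only on $X$. Indeed, away from finitely many points, two constant-speed embeddings with image $X$ differ locally by an affine change of parameter, and curvature is continuous on each closed edge. So (5) proves continuity at $X$. ∎

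## 4. Complements

### 4.1 The exponent 1/2 is optimal

Let $Z=[0,1]$ and $f(s)=(s,0)\in\mathbb R^2$. Given $\varepsilon>0$, choose an integer $m\ge\varepsilon^{-1/2}$. Let $g$ be the constant-speed parametrisation of the graph of
$$y(x)=\frac{\sqrt\varepsilon}{\pi m}\sin(\pi mx),\qquad 0\le x\le1 .$$
The arc length $\tau(x)$ of this graph over $[0,x]$ satisfies $0\le\tau(x)-x\le\frac12\int_0^1y'^2=\varepsilon/4$. We have $g(s)=(x,y(x))$, where $\tau(x)=s\,\tau(1)$. It follows that $|x-s|\le\varepsilon/4$. Also $|y|\le\varepsilon/\pi$, so $f$ and $g$ are $\varepsilon$-close.

In the direction $v=(0,1)$, the vertex terms in (3) cancel. By (2),
$$\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\ge\frac12\int N_y=\frac12\int_0^1|y'|=\frac{\sqrt\varepsilon}{\pi}.$$
So no bound of order $o(\sqrt\varepsilon)$ holds, even when $X$ is a fixed straight segment.

### 4.2 Polygonal interpolation

**Corollary 5.** *Let the edges of $f:Z\to\mathbb R^d$ be regular $C^2$ curves with curvature at most $M$ and total length $\ell$. Let a finite set $A\supseteq Z_0$ cut them into arcs of length at most $\varepsilon$, and let $p$ be the map obtained by replacing each arc by its chord. Then*
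$$\|\mathrm{ECT}_f-\mathrm{ECT}_p\|\le M\ell\varepsilon/4 .$$

This is [1, Theorem 16], with $1/4$ in place of $1/\sqrt{12}$. The transform $\mathrm{ECT}_p$ is called $\mathrm{ECT}^A_f$ there.

*Proof.* Take $A$ as the vertex set and parametrise each arc on $[0,1]$ at constant speed. Fix $v$. The vertex terms of (3) for $f$ and $p$ agree.

On an arc of length $l$, put $u=\langle f,v\rangle$ and $w=\langle p,v\rangle$. Then $w$ is affine and has the same endpoint values as $u$. So $0\le N_w\le N_u$ almost everywhere, and $N_w=N_u$ if $u'$ has no zero. If $u'$ has a zero, then $|u''|\le Ml^2$ and (2) give $\int N_u=\int_0^1|u'|\le Ml^2/2$.

By (3), the total error is at most $\sum Ml^2/4\le M\ell\varepsilon/4$, where the sum is over the arcs. ∎

### 4.3 Consistency of Gaussian smoothing

Proposition 4 does not require constant speed. This removes the reparametrisation argument from the statistical application in [1].

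Let $Z$ be connected, and let $(a_i)$ be a dense sequence in $Z$. Let $k$ be a continuous positive semidefinite kernel on $Z$, with reproducing kernel Hilbert space $H$. Assume that the functions $k_z=k(\cdot,z)$ and $k^\lambda(s,t)=k(\Phi_\lambda(s),\Phi_\lambda(t))$ are all $C^2$.

Let $f:Z\to\mathbb R^d$ be $C^2$, with coordinates in $H$. For each coordinate $\varphi$ we observe $y_i=\varphi(a_i)+\zeta_i$ for $i\le n$. The $\zeta_i$ are independent $N(0,\sigma^2)$ variables, where $\sigma>0$ may depend on the coordinate.

Let $S:H\to\mathbb R^n$ be evaluation at $a_1,\dots,a_n$. Then $S^*c=\sum_i c_ik_{a_i}$, and $SS^*$ is the Gram matrix. The Gaussian smoothing $\hat f_n$ has coordinates
$$\hat\varphi_n=S^*(SS^*+\sigma^2I)^{-1}y .$$

**Corollary 6.** *As $n\to\infty$, $\ \mathbb E\,\|\mathrm{ECT}_{\hat f_n}-\mathrm{ECT}_f\|\to0$.*

This implies the convergence in probability of [1, Theorem 23], which assumes four derivatives of $k$.

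*Proof.* We use the standard variational form of the posterior variance. For $h\in H$, put
$$q_n(h)=\min_{c\in\mathbb R^n}\big(\|h-S^*c\|_H^2+\sigma^2|c|^2\big).$$
The minimiser is $c=(SS^*+\sigma^2I)^{-1}Sh$. For this $c$ we have $\langle\hat\varphi_n-\varphi,h\rangle=\langle\varphi,S^*c-h\rangle+\zeta\cdot c$. Therefore
$$\mathbb E\,\langle\hat\varphi_n-\varphi,h\rangle^2\le(1+\|\varphi\|_H^2)\,q_n(h).\tag{6}$$

Next we show that $q_n(h)\to0$. Given $z\in Z$ and $\delta>0$, infinitely many indices $i$ satisfy $\|k_{a_i}-k_z\|_H\le\delta$. Putting weight $1/m$ on $m$ of them gives $q_n(k_z)\le\delta^2+\sigma^2/m$ for large $n$. Thus $q_n(k_z)\to0$. Each $\sqrt{q_n}$ is a seminorm bounded by $\|\cdot\|_H$, and the $k_z$ span a dense subspace of $H$. Hence $q_n(h)\to0$ for every $h\in H$.

Now consider the curve $s\mapsto k_{\Phi_\lambda(s)}$ in $H$. The inner product of two of its difference quotients at $s$ is the average of $\partial_1\partial_2k^\lambda$ over a rectangle shrinking to $(s,s)$. So the difference quotients are Cauchy. Their limit $D_s$ satisfies $\|D_s\|_H^2=\partial_1\partial_2k^\lambda(s,s)$, which is bounded in $s$. Moreover, $\psi_\lambda'(s)=\langle\psi,D_s\rangle$ for all $\psi\in H$.

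Taking $h=D_s$ in (6) and using dominated convergence gives $\mathbb E\|\hat f_{n,\lambda}'-f_\lambda'\|_1\to0$. Taking $h=k_z$ gives convergence in mean at each vertex $z$. Integrating along the edges, we get $\mathbb E\|\hat f_n-f\|_\infty\to0$.

Finally, Proposition 4 shows that $\mathrm{ECT}_{\hat f_n}$ depends continuously on the data, so the error is measurable. Take expectations in (4) with $g=\hat f_n$ and $\varepsilon=\|\hat f_n-f\|_\infty$, and use $\mathbb E\sqrt\varepsilon\le\sqrt{\mathbb E\,\varepsilon}$. ∎

## References

1. L. Marsh and D. Beers, *Stability and inference of the Euler characteristic transform*, Discrete Comput. Geom. 75 (2026), 795–838; arXiv:2303.13200.
2. V. Stojanović, *Probabilistic stability transfer for one-dimensional Euler characteristic transforms*, arXiv:2610.26870.
3. P. Skraba and K. Turner, *Wasserstein stability for persistence diagrams*, arXiv:2006.16824.
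4. P. Dłotko and D. Gurnari, *Euler characteristic curves and profiles: a stable shape invariant for big data problems*, arXiv:2212.01666.
5. J. George, O. Lledo Osborn, E. Munch, M. Ridgley II and E. X. Wang, *On the stability of the Euler characteristic transform for a perturbed embedding*, arXiv:2506.19991.
6. D. Perez, *Euler and Betti curves are stable under Wasserstein deformations of distributions of stochastic processes*, arXiv:2211.12384.
7. S. Banach, *Sur les lignes rectifiables et les surfaces dont l'aire est finie*, Fund. Math. 7 (1925), 225–236.
8. D. Cohen-Steiner and H. Edelsbrunner, *Inequalities for the curvature of curves and surfaces*, Found. Comput. Math. 7 (2007), 391–404.
9. D. Cohen-Steiner, H. Edelsbrunner, J. Harer and Y. Mileyko, *Lipschitz functions have $L_p$-stable persistence*, Found. Comput. Math. 10 (2010), 127–139.
10. R. M. Łochowski, *On a generalisation of the Banach indicatrix theorem*, Colloq. Math. 148 (2017), no. 2; arXiv:1503.01746.
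11. H. Scheffé, *A useful convergence theorem for probability distributions*, Ann. Math. Statist. 18 (1947), 434–438.
12. G. D. Chakerian, *On some geometric inequalities*, Proc. Amer. Math. Soc. 15 (1964), 886–888.
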